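# A short proof that Ramsey graphs induce subgraphs of many sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narayanan, Sahasrabudhe and Tomon proved that every $n$-vertex Ramsey graph has induced subgraphs of $n^{2-o(1)}$ different sizes. We give a short proof, consisting of one elementary lemma and a greedy algorithm. The only theorem it quotes is the Erdős–Szemerédi density theorem. In a separate section, we refine the argument to an elementary proof of the Erdős–McKay conjecture, first proved by Kwan, Sah, Sauermann and Sawhney.

## 1. Introduction

An $n$-vertex graph $G$ is *$C$-Ramsey* if every clique and every independent set has at most $C\log n$ vertices. Logarithms are base 2. Write $e(U)$ for the number of edges inside a vertex set $U$, and let $\Phi(G)=\{e(U):U\subseteq V(G)\}$.

**Theorem 1** (Narayanan, Sahasrabudhe and Tomon [9]). *Let $C,\varepsilon>0$ and let $n$ be sufficiently large. Every $C$-Ramsey graph $G$ on $n$ vertices satisfies $|\Phi(G)|\ge n^{2-\varepsilon}$.*

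### Previous results

Kwan and Sudakov [7] simplified parts of the original argument and improved the bound to $\Omega(n^2)$. Erdős and McKay had conjectured that $\Phi(G)$ contains every integer from $0$ up to $\Omega(n^2)$. Alon, Krivelevich and Sudakov [1] proved this up to $n^{\delta}$ for some $\delta=\delta(C)>0$, and Long and Ploscaru [8] proved a bipartite analogue.

Kwan, Sah, Sauermann and Sawhney [6] proved the conjecture in full. Their proof uses Fourier analysis, small-ball estimates for Gaussian polynomials, low-rank approximation and switchings.

The simplest earlier proofs of Theorem 1 that I know are those in [7] and [9]. Both take a random set $U$ and find about $\sqrt n$ vertices with distinct degrees into it. They must then show that many degrees remain distinct as $U$ is perturbed. This requires a diversity lemma, concentration and anticoncentration estimates, Turán's theorem, and a delicate second round of randomness.

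### What is new

We prove the following statement directly.

**Theorem 2.** *Let $C,\alpha,\varepsilon>0$, let $n$ be sufficiently large, and let $G$ be a $C$-Ramsey graph on $n$ vertices. Every $x\in[\alpha n^2,\,e(G)-\alpha n^2]$ lies within $n^\varepsilon$ of an element of $\Phi(G)$.*

The proof uses no diversity lemma, concentration inequality or Turán's theorem, and it never needs degrees to be distinct. Its only probabilistic ingredient is a random bisection of a small set.

The idea is to grow a set $U$ towards the target $x$ in a bounded number of rounds, each much shorter than the one before. At the start of a round we reserve two small sets: $B$, which goes into $U$, and $A$, which stays out. Their vertices have almost equal degrees into the current $U$. From then on, we add only vertices with many more neighbours in $A$ than in $B$.

Suppose $s$ further vertices are added. Then swapping one vertex of $B$ for one of $A$ changes $e(U)$ by $O(s)$, while swapping all of them raises it by much more than $s$. So each round provides an adjustment at its own scale, and we approach $x$ greedily, one scale at a time.

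**Section 2 is the complete proof of Theorems 1 and 2.** Section 3 is not needed for them. It removes the error term and so gives a short elementary proof of the Erdős–McKay conjecture, in the strong form of [6].

**Theorem 3** (Kwan, Sah, Sauermann and Sawhney [6]). *Let $C,\alpha>0$, let $n$ be sufficiently large, and let $G$ be a $C$-Ramsey graph on $n$ vertices. Then $\Phi(G)$ contains every integer $x$ with $0\le x\le e(G)-\alpha n^2$.*

All three statements were known; the contribution is the proofs. We do not recover the estimates of [6] for the distribution of $e(U)$ when $U$ is random.

### Borrowed ideas

Pigeonholing degrees and swapping low-degree vertices for high-degree ones appear in [9]. Observation $(*)$ below is the standard argument behind the diversity and richness lemmas of [2, 7]. Biasing a set in order to spread out degrees is an idea of Jenssen, Keevash, Long and Yepremyan [5]. In Section 3, Lemma 5 and the use of degree sums of pairs come from [7], and the final reduction follows [6].

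### Notation

We write $N(v)$ for the neighbourhood of $v$ and $d_U(v)=|N(v)\cap U|$. Throughout, $n$ is sufficiently large. Implied constants depend only on fixed parameters such as $C,\alpha,\varepsilon$. The notation $\Omega(f)$ means a quantity that is at least a positive constant times $f$.

## 2. Proof of Theorems 1 and 2

We quote one result.

**Erdős–Szemerédi theorem** [4]. *For every $C$ there is $\rho>0$ such that every sufficiently large $C$-Ramsey graph has edge density in $[\rho,1-\rho]$.*

**Theorem 2 implies Theorem 1.** By the Erdős–Szemerédi theorem, $e(G)\ge3\alpha n^2$ for some $\alpha=\alpha(C)>0$. Apply Theorem 2 with $\varepsilon/2$. The intervals of length $2n^{\varepsilon/2}$ centred at the points of $\Phi(G)$ cover an interval of length $\alpha n^2$. Hence $|\Phi(G)|\ge\alpha n^{2-\varepsilon/2}/2\ge n^{2-\varepsilon}$. $\square$

### 2.1 The lemma

Fix $\gamma>0$. Every set of at least $n^\gamma$ vertices of $G$ induces a $(C/\gamma)$-Ramsey graph. So there is a constant $\eta>0$ such that all these sets have density in $[3\eta,1-3\eta]$. Put $t=\lceil1/\eta\rceil$.

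Call a vertex $v$ *sparse* to a set $W$ if $d_W(v)\le\eta|W|$, *dense* to $W$ if $d_W(v)\ge(1-\eta)|W|$, and *mixed* otherwise.

> $(*)$ There are no disjoint sets $W_1,\dots,W_{2t}$, of a common size at least $n^\gamma$, such that for each $i$ the vertices of the later sets are all sparse to $W_i$ or all dense to $W_i$.

Indeed, $t$ of the indices would be of the same kind. The union of those $t$ sets would have density at most $1/t+\eta\le2\eta$, or at least $1-2\eta$.

**Lemma 4.** *Let $L$ be an integer with $n^\gamma\le L\le\sqrt n$, and let $U,R\subseteq V(G)$ with $|R|=\Omega(n)$. Then $R$ contains disjoint sets $A,B,R'$ with $|A|=|B|=L$ and $|R'|=\Omega(n)$ such that*

*(i) $|d_U(a)-d_U(b)|=O(L)$ for all $a\in A$ and $b\in B$;*

*(ii) $d_A(v)-d_B(v)=\Omega(\sqrt L)$ for all $v\in R'$.*

*Proof.* Let $R_0=R$. Given $R_{i-1}$ of size $\Omega(n)$, sort it by $d_U$ and form $\Omega(n/L)$ disjoint blocks of $2L$ consecutive vertices. Since $0\le d_U\le n$, there is a block $W_i$ on which $d_U$ varies by $O(L)$. Classify the vertices of $R_{i-1}\setminus W_i$ as sparse, dense or mixed to $W_i$, and let $R_i$ be the largest class. Then $|R_i|\ge|R_{i-1}|/4$.

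By $(*)$, $R_i$ is the mixed class for some $i\le2t$. Split this $W_i$ uniformly at random into halves $A$ and $B$. Property (i) holds for every split.

Let $v\in R_i$ and $d=d_{W_i}(v)$. Since $v$ is mixed, both $d$ and $2L-d$ are $\Omega(L)$. Using $\max_k\binom hk=\Theta(2^h/\sqrt h)$, we get, for every $k$,
$$
\mathbb P\big(d_A(v)=k\big)=\binom dk\binom{2L-d}{L-k}\Big/\binom{2L}{L}=O(1/\sqrt L).
$$
The variable $d_A(v)-d_B(v)=2d_A(v)-d$ is symmetric about $0$. So, for a small enough constant $\lambda>0$, it is at least $\lambda\sqrt L$ with probability at least $1/3$. Some split achieves this for at least a third of $R_i$, and we let $R'$ consist of those vertices. $\square$

### 2.2 Proof of Theorem 2

Assume $\varepsilon<1$, and put
$$
\gamma=\varepsilon/10,\qquad q=\lceil n^{\gamma}\rceil,\qquad L=q^4,\qquad s_j=n/q^j .
$$
Let $J$ be the largest integer with $s_J\ge L^2$. Then $1\le J\le10/\varepsilon$ and $s_J<q^9$. The *deficit* of a set $U$ is $x-e(U)$.

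**Step 1: a starting set and a reservoir.** Order the vertices $v_1,\dots,v_n$, choosing from the end, so that each $v_i$ has maximum degree in $G[\{v_1,\dots,v_i\}]$. Let $U$ be the shortest initial segment with deficit at most $ns_1$. Since $ns_1=o(n^2)$, this deficit lies in $(ns_1-n,\,ns_1]$, and
$$
\alpha n^2/2\le e(U)\le e(G)-\alpha n^2 .
$$
By the upper bound, at least $\alpha n$ vertices come after $U$. By the lower bound and the choice of order, each of them has at least $\alpha n$ earlier neighbours. Let $R$ consist of the next $\lfloor\alpha n/2\rfloor$ vertices. Each has at least $\alpha n/2$ neighbours in $U$.

In Step 2, $U$ only gains vertices from $R$, and $R$ only shrinks. Therefore
$$
\text{each added vertex lowers the deficit by at least }\alpha n/2\text{ and by less than }n. \tag{1}
$$

**Step 2: the rounds.** For $j=1,\dots,J$, round $j$ begins with deficit in $(ns_j-n,\,ns_j]$. Let $U_j$ be the set $U$ at that moment. The round has two parts.

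- **(a)** Apply Lemma 4 to $U_j$ and $R$, obtaining $A_j,B_j,R'$. Add $B_j$ to $U$, set $A_j$ aside, and replace $R$ by $R'$.
- **(b)** Move vertices from $R$ to $U$, one at a time, until the deficit is at most $ns_{j+1}$. In the last round, use the threshold $n$ instead.

Part (a) adds $L=o(s_j)$ vertices, so it leaves the deficit above the threshold. By (1), the round therefore ends less than $n$ below the threshold, as required.

Also by (1), only $O(s_1)=o(n)$ vertices are ever added. As Lemma 4 is applied a bounded number of times, $|R|=\Omega(n)$ throughout. So every round can be carried out.

From now on $U$ denotes the final set. Its deficit $r_0$ lies in $(0,n]$. By (1), the set $T_j=U\setminus U_j$ has size $\Theta(s_j)$.

**Step 3: greedy swapping.** Match $A_j$ with $B_j$ arbitrarily, giving $L$ *swaps* $(a,b)$ of *level* $j$. All swaps are disjoint, and each has $a\notin U$ and $b\in U$. The *gain* of a swap is $d_U(a)-d_U(b)$. By Lemma 4(i), it equals $d_{T_j}(a)-d_{T_j}(b)+O(L)$. So for some constant $K\ge1$,
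$$
\text{every gain of level }j\text{ is at most }Ks_j. \tag{2}
$$
Every vertex of $T_j\setminus B_j$ came from the set $R'$ of round $j$. By Lemma 4(ii), the gains of level $j$ therefore sum to
$$
\sum_{v\in T_j}\big(d_{A_j}(v)-d_{B_j}(v)\big)+O(L^2)\ \ge\ \Omega(\sqrt L\,s_j)-O(L^2)\ =\ \Omega(q\,s_{j-1})\ >\ Ks_{j-1}. \tag{3}
$$

We select swaps level by level. Suppose the remainder before level $j$ satisfies $0\le r_{j-1}\le Ks_{j-1}$, as $r_0$ does. Select swaps of level $j$ in any order, stopping just before their total gain first exceeds $r_{j-1}$. This moment comes, by (3). Let $r_j$ be $r_{j-1}$ minus the selected gains. By (2), $0\le r_j\le Ks_j$.

Finally, perform all the selected swaps, bringing in a set $A$ and removing a set $B$. The resulting set $U'=(U\setminus B)\cup A$ satisfies
$$
e(U')=e(U)+\sum_{a\in A}d_U(a)-\sum_{b\in B}d_U(b)+e(A)+e(B)-e(A,B),
$$
where $e(A,B)$ counts the edges between $A$ and $B$. The first three terms sum to $x-r_J$, and $|A|=|B|\le JL$. Hence
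$$
|e(U')-x|=O(q^9+J^2L^2). \tag{4}
$$
This is $O(q^9)=o(n^\varepsilon)$, which proves Theorem 2 and hence Theorem 1. $\blacksquare$

## 3. Hitting the target exactly

We make two changes to prove Theorem 3. First, we allow swaps of two vertices for two. This removes the error in Lemma 4(i) and lets us take $q$ very small. Second, we prepare a few extra swaps worth exactly $1,2,4,\dots$, which cancel the error in (4).

Fix any $\gamma\in(0,1/2)$, and take $\eta,t$ as in Section 2.1. In this section,
$$
m=\lceil n^\gamma\rceil,\qquad \xi=\eta/2,\qquad q=\lceil3\log\log n\rceil,\qquad L=q^4 .
$$
Call a vertex set $R$ *large* if $|R|\ge m\sqrt n\log n$. Say that $v$ *splits* $X$ if $\xi|X|\le d_X(v)\le(1-\xi)|X|$. The implied constants in the next three lemmas depend only on $\eta$.

### 3.1 Three lemmas

The first is the richness lemma of Kwan and Sudakov [7]. We include its proof.

**Lemma 5.** *Every large $R$ has a subset $S$ of size $\Omega(|R|)$ such that, for each $X\subseteq S$ with $|X|\ge\xi^2|S|$, fewer than $2m$ vertices of $S$ fail to split $X$.*

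*Proof.* Let $R_0=R$. Suppose $R_{i-1}$ is not a suitable $S$, as witnessed by $X$. Then $R_{i-1}$ contains a set $W_i$ of $m$ vertices that all have fewer than $\xi|X|$ neighbours in $X$, or all have more than $(1-\xi)|X|$.

By double counting, at least half of $X$ is sparse to $W_i$ in the first case, and at least half is dense to $W_i$ in the second. Let $R_i$ consist of these vertices, excluding those in $W_i$. Then $|R_i|\ge\xi^2|R_{i-1}|/3$. By $(*)$, this cannot continue for $2t$ steps. $\square$

**Lemma 6.** *Let $R$ be large and let $U\subseteq V(G)$. Then $R$ contains disjoint sets $P_1,Q_1,\dots,P_L,Q_L,R'$, with $|P_i|=|Q_i|\le2$ and $|R'|=\Omega(|R|)$, such that the functions $f_i=d_{P_i}-d_{Q_i}$ satisfy*

*(i) $\sum_{u\in U}f_i(u)=0$ for each $i$;*

*(ii) $\sum_{i=1}^L f_i(v)=\Omega(\sqrt L)$ for all $v\in R'$.*

*Proof.* Take $S$ from Lemma 5. We choose the swaps $(P_i,Q_i)$ in $S$ one at a time, avoiding the at most $4L$ vertices already used.

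There are at least $|S|^2/4$ ordered pairs $(a,a')$ of unused vertices of $S$ such that $a$ splits $S$ and $a'$ splits $S\cap N(a)$. In each such pair $a\ne a'$, and the two vertices have at least $\xi^2|S|$ common neighbours in $S$. The sum $d_U(a)+d_U(a')$ takes fewer than $2n$ values. Since $R$ is large, more than $4m^2$ of these pairs share one value.

Fix one of them, $P$, and let $X$ be its common neighbourhood in $S$. Fewer than $2m$ vertices of $S$ fail to split $X$. So another pair $Q$ with the same value contains a vertex $b$ that splits $X$. Then $d_P-d_Q\ge1$ on $X\setminus N(b)$, a set of at least $\xi^3|S|$ vertices.

Put $P_i=P\setminus Q$ and $Q_i=Q\setminus P$, so that $f_i=d_P-d_Q$. Property (i) holds because
$$
\sum_{u\in U}f_i(u)=\sum_{w\in P}d_U(w)-\sum_{w\in Q}d_U(w)=0 .
$$

By averaging, at least $\xi^3|S|/2$ vertices $v\in S$ have $f_i(v)\ne0$ for at least $\xi^3L/2$ indices $i$. Now interchange $P_i$ and $Q_i$ with probability $1/2$, independently for each $i$. The Erdős–Littlewood–Offord inequality [3] says that a sum of $k$ nonzero numbers with independent uniform signs takes any given value with probability $O(1/\sqrt k)$. So for each such $v$, the symmetric variable $\sum_if_i(v)$ has point probabilities $O(1/\sqrt L)$. We obtain $R'$ as at the end of Lemma 4, discarding the at most $4L$ used vertices. $\square$

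**Lemma 7.** *Let a large set $R$ be coloured with at most $\sqrt n$ colours. Then there are $a,b\in R$ of the same colour such that each of $N(a)\setminus N(b)$, $N(b)\setminus N(a)$ and $N(a)\cap N(b)$ contains $\Omega(|R|)$ vertices of $R$.*

*Proof.* Take $S$ from Lemma 5. Some colour appears on more than $4m$ vertices of $S$. Among these, choose $a$ that splits $S$, and then $b$ that splits both $S\cap N(a)$ and $S\setminus N(a)$. $\square$

### 3.2 Proof of Theorem 3

First suppose that $\alpha n^2\le x\le e(G)-\alpha n^2$. As before, let $s_j=n/q^j$ and let $J$ be the largest integer with $s_J\ge L^2$. Now $q\le J=o(\log n)$. All implied constants below are independent of $j$.

**The construction.** Run Steps 1 and 2 with target $x'=x-2^{q-1}$ and with $\alpha/2$ in place of $\alpha$. In part (a), use Lemma 6 instead of Lemma 4: add all the $Q_i$ to $U$, set all the $P_i$ aside, and replace $R$ by $R'$. Call the vertices of the $P_i$ and $Q_i$ *special*. In each round $j\le q$, insert the following between (a) and (b).

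- **(a′)** Colour each $v\in R$ by $\lfloor d_U(v)/n^{2/3}\rfloor$ together with its set of special neighbours. There are $O(qL)=o(\log n)$ special vertices so far, so this uses at most $\sqrt n$ colours. Take $a_j,b_j$ from Lemma 7. Their degrees into $U$ differ by less than $n^{2/3}$. Move $O(n^{2/3})$ vertices of $R\setminus\{a_j,b_j\}$ into $U$, each adjacent to exactly one of $a_j,b_j$, so that
$$
d_U(a_j)-d_U(b_j)=2^{j-1}. \tag{5}
$$
Then add $b_j$ to $U$, set $a_j$ aside, declare both special, and replace $R$ by $R\cap N(a_j)\cap N(b_j)$.

**The rounds can be carried out.** For $j\le q$ we have $s_j\ge n/q^q=n^{1-o(1)}$. So in every round the steps before (b) add $o(s_j)$ vertices and leave the deficit above the threshold.

Each of (a) and (a′) keeps at least a fixed fraction of $R$, and (b) removes $O(s_j)$ vertices by (1). So there is a constant $\beta>0$ such that initially $|R|\ge\beta n$, and round $j$ replaces $|R|$ by at least
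$$
2\beta|R|-O(n/q^j).
$$
Since $q\to\infty$, induction gives $|R|\ge\beta^{j+1}n$ after round $j$. As $J=o(\log n)$, we have $|R|\ge n^{1-o(1)}$ throughout. Thus $R$ is always large and contains the vertices needed in (a′) and (b).

**Getting close.** Let $U$ be the final set, and define $T_j$ as before. The gain of a level-$j$ swap $(P_i,Q_i)$ is
$$
\sum_{a\in P_i}d_U(a)-\sum_{b\in Q_i}d_U(b)=\sum_{v\in T_j}f_i(v),
$$
where the equality is Lemma 6(i). Since $|f_i|\le2$ and $|T_j|=\Theta(s_j)$, statement (2) holds. All but at most $2L$ vertices of $T_j$ satisfy Lemma 6(ii), so the lower bound in (3) holds too. The greedy selection of Step 3 therefore gives a set $U'$ with
$$
|e(U')-x'|=O(q^9+J^2L^2)=o(\log^3n).
$$
Since $2^q\ge\log^3n$, it follows that $0\le x-e(U')<2^q$.

**Removing the error.** Fix $j\le q$. Every special vertex other than $a_j,b_j$ is adjacent to both or neither of $a_j,b_j$. For earlier special vertices, this holds because $a_j$ and $b_j$ had the same colour. Later special vertices lie in $N(a_j)\cap N(b_j)$, as does every vertex added to $U$ after $b_j$ during the rounds.

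By (5), replacing $b_j$ by $a_j$ therefore adds exactly $2^{j-1}$ edges, whichever other swaps and replacements have been made. Make the replacements given by the binary expansion of $x-e(U')$. The resulting set spans exactly $x$ edges.

**Small targets.** It remains to treat $x<\alpha n^2$. Decreasing $\alpha$ only strengthens the theorem, so we may assume $e(G)\ge3\alpha n^2$. Alon, Krivelevich and Sudakov [1] proved that, for some $\delta=\delta(C)>0$, the set $\Phi(G)$ contains all integers in $[0,n^\delta]$. So let $x>n^\delta$.

Take a minimal induced subgraph $H$ with $e(H)\ge2x$, and let $h$ be its number of vertices. Then $h\ge n^{\delta/2}$, so $H$ is $(2C/\delta)$-Ramsey and $e(H)=\Omega(h^2)$. By minimality, $2x\le e(H)<2x+h$. Hence both $x$ and $e(H)-x$ are $\Omega(h^2)$. The case already proved, applied to $H$, gives $x\in\Phi(H)\subseteq\Phi(G)$. $\blacksquare$

**Remark.** In [9], a graph is called *uniformly $\varepsilon$-dense* if every set of at least $n^\varepsilon$ vertices has density between $\varepsilon$ and $1-\varepsilon$. It is conjectured there that such graphs satisfy $|\Phi(G)|=n^{2-o(1)}$. For $x\ge\alpha n^2$, the proof above uses only the density bounds of Section 2.1, for one fixed $\gamma<1/2$. So for every fixed $\varepsilon\in(0,1/2)$, it shows that $\Phi(G)$ contains $\Omega(n^2)$ consecutive integers whenever $G$ is uniformly $\varepsilon$-dense.
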